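\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\Pm}{{\rm P}_{\rm II}^{(m)}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}

\title{\textbf{Determinant Formulas and Their Generating Functions
for the Painlev\'e II Hierarchy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give determinant formulas for the B\"acklund iterates of any solution
of any member of the Painlev\'e II hierarchy, a problem posed by Joshi,
Kajiwara and Mazzocco in 2004. For the member of order $2m$, the $\tau$
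functions are the minors $\det(a_{i+(2m-1)j})$ of a Hankel matrix whose
entries are generated by a formal solution at infinity of a
$2m\times 2m$ isomonodromic problem. They are also ordinary Hankel
determinants of half the size, generated by a Frobenius solution of the
Flaschka--Newell problem. We determine the asymptotics of $a_n$ for
large $n$, which sharpens the known bound already for Painlev\'e II.
\end{abstract}

\section{Introduction}
The Painlev\'e II hierarchy \cite{Ai,FN,MM} is the similarity reduction
of the modified KdV hierarchy. Write ${}'=\partial=d/dx$ and define the
Lenard polynomials $R_l[V]$ by
\[
R_0=1,\qquad R_{l+1}'=\Lambda R_l,\qquad
\Lambda=\tfrac14\partial^3-V\partial-\tfrac12V',
\]
with $R_l[0]=0$ for $l\ge1$. Thus $R_1=-V/2$ and $R_2=(3V^2-V'')/8$.
Fix $m\geq1$ and constants $c_1,\dots,c_m$ with $c_m=1$. The $m$-th
member of the hierarchy, denoted by $\Pm[\alpha]$, is the equation of
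order $2m$
\begin{equation}\label{hier}
(\partial-2u)f[u'+u^2]+2\alpha=0,\qquad
f[V]=x+\sum_{l=1}^m c_lR_l[V].
\end{equation}
The substitution $x=\epsilon X$, $u=-w/\epsilon$ with
$\epsilon^{2m+1}=-4^{-m}$ gives the form used in \cite{MM}, with
parameter $\alpha+\frac12$. For $m=1$ we have the Painlev\'e II equation
$u''=2u^3-4xu+4(\alpha+\frac12)$.

Iwasaki, Kajiwara and Nakamura \cite{IKN} found that an Airy function
generates the entries of the Hankel determinants for the rational
solutions of this equation. Joshi, Kajiwara and Mazzocco explained this
fact by the following result, whose first assertion goes back to
Kajiwara and Masuda \cite{KM}.

\begin{thm}\cite{JKM}\label{thm:JKM}
Let $\varphi''/\varphi=\psi''/\psi=2x-2\varphi\psi$ and
$\varphi'\psi-\varphi\psi'=2\alpha$. Put
\[
a_0=\varphi,\qquad a_{n+1}=a_n'+\psi\sum_{i+l=n-1}a_ia_l,\qquad
\tau_N=\det(a_{i+j})_{0\le i,j<N}.
\]
Then $(\log\tau_{N+1}/\tau_N)'$ solves ${\rm P}_{\rm II}^{(1)}[\alpha+N]$.
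The series $\sum a_nt^{-n-1}$ is the ratio of the components of a formal
solution at $t=\infty$ of the Jimbo--Miwa linear problem \cite{JM}.
Moreover $|a_n|\le C(x)K(x)^n(n!)^{1/3}$ for some $C(x)$ and $K(x)$.
\end{thm}

They expected the generic solutions of the whole hierarchy to have a
Hankel determinant formula, with generating functions tied to an
isomonodromic problem at infinity.

Later work went in other directions. Painlev\'e IV was treated in
\cite{JKM2}. Kajiwara, Mazzocco and Ohta \cite{KMO} derived the
phenomenon from the Toda equation, but this equation fails for the
$\tau$ functions of the higher members (Remark \ref{rem:ex}). Mano
\cite{Ma} and Ishikawa, Mano and Tsuda \cite{IMT} expressed
Schlesinger transformations by block Toeplitz determinants, using Pad\'e
approximation at a singular point whose leading matrix has distinct
eigenvalues. The linear problem that replaces the Jimbo--Miwa problem
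below has a nilpotent leading matrix when $m\ge2$. For (\ref{hier})
itself, the determinant formulas known to us concern special solutions.
In particular, the rational solutions have Jacobi--Trudi formulas
\cite{BBB,Bo}, and the squares of their $\tau$ functions are Hankel
determinants \cite{BBB}.

In this paper we treat all $m$, all $c_l$ and all solutions.
\begin{enumerate}
\item The $\tau$ functions are $\det(a_{i+(2m-1)j})$, where the $a_n$
obey an explicit quadratic recursion (Theorem \ref{thm:det}). The
generating functions are ratios of components of a formal solution at
infinity of a $2m\times2m$ isomonodromic problem for (\ref{hier})
(Theorem \ref{thm:lax}). The case $m=1$ gives the first two assertions
of Theorem \ref{thm:JKM}.
\item If $\alpha$ is not a negative integer, $\tau_N$ for $N\ge0$ is also given by an
ordinary Hankel determinant of size $\lfloor N/2\rfloor$ with a
convergent generating function (Theorem \ref{thm:hankel}).
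\item Unless the sequence $\tau_1,\tau_2,\dots$ terminates,
\[
\limsup_{n\to\infty}\bigl(|a_n(x)|^{2m+1}/n!\bigr)^{1/n}=\frac{2}{2m-1}.
\]
This follows from an asymptotic formula for $a_n$ in terms of monodromy
data (Theorem \ref{thm:growth}). In particular the exponent $1/3$ in
Theorem \ref{thm:JKM} is optimal, and the infimum of the admissible
$K(x)$ is $2^{1/3}$.
\end{enumerate}
For $m\ge2$ the expectation of \cite{JKM} is thus realized in two forms.
The determinant generated at infinity takes every $(2m-1)$-th column of
a Hankel matrix, and the ordinary Hankel determinant is generated at a
Fuchsian point. We do not obtain an ordinary Hankel determinant
generated at infinity.

Several tools come from earlier work. The B\"acklund transformation of
the hierarchy is known \cite{CJP,Bo}. Wronskians of iterated Darboux
transformations appear in \cite{AM} and, for constrained KP operators
$P+\varphi\partial^{-1}\psi$, in the work of Aratyn, Nissimov and
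Pacheva \cite{ANP}. For $m=1$, the Laplace transform between the two
linear problems is due to Joshi, Kitaev and Treharne \cite{JKT}.

\section{Determinant Formula and Isomonodromic Problem for the Hierarchy}
\subsection{Determinant Formula}
Throughout, functions of $x$ are meromorphic in a disc, and
\[
k=2m-1,\qquad q=2m+1,\qquad L=\partial^2-V,\qquad W(g,h)=gh'-g'h.
\]
We call $(V,\varphi,\psi)$ a \emph{seed with parameter $\alpha$} if
\begin{equation}\label{seed}
L\varphi=L\psi=0,\qquad \varphi\psi=f[V],\qquad W(\psi,\varphi)=2\alpha.
\end{equation}
If $\varphi\not\equiv0$ and $u=\varphi'/\varphi$, then $V=u'+u^2$ and
$W(\psi,\varphi)=2uf-f'$, so $u$ solves $\Pm[\alpha]$. Conversely, every
solution $u$ comes locally from a seed. Take $\varphi=\exp\int u\,dx$
and $\psi=f/\varphi$; then $L\psi=0$ because $W(\psi,\varphi)$ is
constant.

Put $A_0=f$ and $A_j=\sum_{l=j}^mc_lR_{l-j}$ for $1\le j\le m$. Define
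the operator
\begin{equation}\label{P}
P=\sum_{j=1}^m\bigl(A_j\partial-\tfrac12A_j'\bigr)L^{j-1}
=\partial^k+\sum_{r=0}^{k-1}p_r\partial^r .
\end{equation}
For $m=1$ it is $\partial$, and for $m=2$ it is
$\partial^3+(c_1-\frac32V)\partial-\frac34V'$. We have $A_m=1$,
$\Lambda A_j=A_{j-1}'-\delta_{j1}$ for $j\geq 1$, and
$[L,a\partial-\frac12a']=2a'L-2(\Lambda a)$ for any function $a$. The
sum for $[L,P]$ therefore telescopes, and for every $V$
\begin{equation}\label{comm}
[L,P]=2-2f'.
\end{equation}

\begin{thm}\label{thm:det}
Let $(V,\varphi,\psi)$ be a seed with parameter $\alpha$. Define
$a_0=\varphi$ and
\begin{equation}\label{rec}
a_{n+1}=a_n'+\psi\sum_{\substack{ki+l=n-k\\ i,l\ge0}}a_{ki}a_l
+\varepsilon_{n+1}\sum_{r=0}^{k-1}p_ra_{n+1-k+r},
\end{equation}
where $\varepsilon_n=1$ if $k$ divides $n$ and $\varepsilon_n=0$
otherwise. Define $b_n$ in the same way with $\varphi$ and $\psi$
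interchanged. Put $\tau_0=1$ and, for $N>0$,
\begin{equation}\label{tau}
\tau_N=\det(a_{i+kj})_{0\le i,j<N},\qquad
\tau_{-N}=\det(b_{i+kj})_{0\le i,j<N}.
\end{equation}
Then for every $N\in\mathbb Z$ with $\tau_N\not\equiv0$,
\begin{equation}\label{triple}
\Bigl(V-2(\log\tau_N)'',\ \frac{\tau_{N+1}}{\tau_N},\
\frac{\tau_{N-1}}{\tau_N}\Bigr)
\end{equation}
is a seed with parameter $\alpha+N$. If also $\tau_{N+1}\not\equiv0$,
then $u_N=(\log\tau_{N+1}/\tau_N)'$ solves $\Pm[\alpha+N]$. If
$\alpha\notin\mathbb Z$, no $\tau_N$ vanishes identically.
\end{thm}

The proof is given in the next subsection. It uses the following form of
the B\"acklund transformation. For a function $u$ put
\[
V=u'+u^2,\qquad \tilde V=-u'+u^2,\qquad T=\partial-u,\qquad
G_j=uA_j-\tfrac12A_j',\qquad G_{m+1}=0.
\]
A tilde marks quantities formed from $\tilde V$. Equation (\ref{hier})
reads $G_0=\alpha$.

\begin{lem}\label{lem:BT}
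For any $u$ and $0\le j\le m$,
\begin{equation}\label{miura}
\tilde A_j-A_j=G_{j+1}',\qquad
u\tilde A_j+\tfrac12\tilde A_j'=G_j+\delta_{j0},\qquad
\tilde PT-TP=f-\tilde f.
\end{equation}
If $(V,\varphi,\psi)$ is a seed with parameter $\alpha$ and
$u=\varphi'/\varphi$, then
$(\tilde V,\tilde\varphi,\tilde\psi)=(\tilde V,\tilde f\varphi,1/\varphi)$
is a seed with parameter $\alpha+1$.
\end{lem}
\pf Put $g_l=uR_l-\frac12R_l'$ and
$\bar g_l=u\tilde R_l+\frac12\tilde R_l'$, so that $g_0=\bar g_0$. We use
$4\Lambda=(\partial+2u)\partial(\partial-2u)$ and
$4\tilde\Lambda=(\partial-2u)\partial(\partial+2u)$. If $g_l=\bar g_l$,
they give
\[
R_{l+1}'=-\tfrac12(\partial+2u)g_l',\qquad
\tilde R_{l+1}'=\tfrac12(\partial-2u)g_l'.
\]
Subtracting and integrating gives $\tilde R_{l+1}-R_{l+1}=g_l'$, since
both sides are differential polynomials that vanish at $u=0$. Adding
gives $(\tilde R_{l+1}+R_{l+1})'=-2ug_l'$. Hence $\bar g_{l+1}=g_{l+1}$.
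The first two identities follow by induction and summation over $l$.

Next, $L=(\partial+u)T$ and $\tilde LT=TL$. For $j\ge1$ we have
\[
\bigl(\tilde A_j\partial-\tfrac12\tilde A_j'\bigr)T=\tilde A_jL-G_jT,
\qquad
T\bigl(A_j\partial-\tfrac12A_j'\bigr)=A_jL-G_jT+G_j'.
\]
Therefore
$\tilde PT-TP=\sum_{j=1}^m(G_{j+1}'L-G_j')L^{j-1}=-G_1'=f-\tilde f$.

Finally, $\tilde L\tilde\psi=0$ and
$W(\tilde\psi,\tilde\varphi)=\tilde f'+2u\tilde f=2(\alpha+1)$. This
Wronskian is constant, so $\tilde L\tilde\varphi=0$. \qed

\subsection{Riccati Equations for the Generating Functions}
Split the entries into $k$ formal series
\begin{equation}\label{F}
F_r(x,t)=\sum_{j=0}^\infty a_{r+kj}(x)\,t^{-j-1},\qquad 0\le r<k.
\end{equation}
Comparing the coefficients of $t^0$ and $t^{-j-1}$ shows that
$a_0=\varphi$ and (\ref{rec}) are equivalent to the Riccati system
\begin{equation}\label{ric}
\begin{aligned}
F_r'+\psi F_0F_r&=F_{r+1}\qquad(0\le r\le k-2),\\
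F_{k-1}'+\psi F_0F_{k-1}&=tF_0-\varphi-\sum_{r=0}^{k-1}p_rF_r.
\end{aligned}
\end{equation}
In particular (\ref{ric}) has only one solution in series of the form
(\ref{F}). Its linearization is
\begin{equation}\label{xsys}
S'=\psi\Phi,\qquad P\Phi+\varphi S=t\Phi.
\end{equation}
We call a formal solution of (\ref{xsys}) \emph{normalized} if
\[
S=\sum_{j\ge0}s_jt^{-j},\quad s_0=1,\qquad
\Phi=\sum_{j\ge0}\varphi_jt^{-j-1}.
\]
This means that
\begin{equation}\label{xcoef}
\varphi_0=\varphi,\qquad s_{j+1}'=\psi\varphi_j,\qquad
\varphi_{j+1}=P\varphi_j+\varphi s_{j+1}.
\end{equation}
Normalized solutions therefore exist on any disc where the seed is
holomorphic. We shrink the disc when necessary, which does not affect
identities between meromorphic functions.

\begin{prop}\label{prop:wr}
For every normalized solution, $F_r=\Phi^{(r)}/S$ for $0\le r<k$, and
$\tau_N$ is the Wronskian $\Wr(\varphi_0,\dots,\varphi_{N-1})$ for $N>0$.
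\end{prop}
\pf The quotients $\Phi^{(r)}/S$ satisfy (\ref{ric}), so they equal
$F_r$. Define $F_i=\Phi^{(i)}/S$ for all $i\ge0$. Differentiate the
second equation of (\ref{xsys}) $i$ times and use the first. This gives
\[
tF_i=\varphi^{(i)}+F_{i+k}+\sum_{l<i+k}\beta_{il}F_l,
\]
with $\beta_{il}$ independent of $t$. Let $[\,\cdot\,]_-$ denote the part
with negative powers of $t$. By induction on $n$, $[t^nF_r]_-$ equals
$F_{r+kn}$ plus a $t$-independent combination of the $F_l$ with
$l<r+kn$. For $r<k$, the coefficients of $[t^nF_r]_-$ form row $r+kn$ of
the matrix $(a_{i+kj})$. Unitriangular row operations thus turn $\tau_N$
into the determinant of the first $N$ coefficients of
$F_0,\dots,F_{N-1}$. Multiplying all these series by $S=1+O(t^{-1})$ is a
unitriangular column operation. The result is
$\det(\varphi_j^{(i)})$. \qed

\noindent\textbf{Proof of Theorem \ref{thm:det}.}
Suppose that $\varphi\not\equiv0$, and let $(S,\Phi)$ be normalized. Put
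\[
\tilde S=t\Phi/\varphi,\qquad
\tilde\Phi=tT\Phi=\sum_{j\ge0}(T\varphi_{j+1})\,t^{-j-1}.
\]
Then $\tilde S=1+O(t^{-1})$ and $\tilde S'=\tilde\psi\tilde\Phi$. By
(\ref{miura}) and $T(\varphi S)=f\Phi$,
\[
\tilde PT\Phi=T(t\Phi-\varphi S)+(f-\tilde f)\Phi=tT\Phi-\tilde f\Phi .
\]
Hence $(\tilde S,\tilde\Phi)$ is a normalized solution for the seed of
Lemma \ref{lem:BT}. Proposition \ref{prop:wr} and the identity
\[
\Wr(\varphi,\varphi_1,\dots,\varphi_{n-1})
=\varphi\,\Wr(T\varphi_1,\dots,T\varphi_{n-1})
\]
give $\tau_n=\varphi\,\tilde\tau_{n-1}$ for $n\ge1$. This also holds for
$n=0$, since $\tilde\tau_{-1}=1/\varphi$.

We prove the assertion about (\ref{triple}) for all seeds by induction
on $N\ge0$. It is trivial for $N=0$. If $N\ge1$ and $\tau_N\not\equiv0$,
then $\varphi\not\equiv0$, since otherwise all $a_n$ vanish. As
$\tilde V=V-2(\log\varphi)''$, the $N$-th triple of the given seed is the
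$(N-1)$-th triple of the transformed seed. This completes the induction.
For $N<0$, apply the result to the seed $(V,\psi,\varphi)$, which has
parameter $-\alpha$. Finally, if $\tau_N\not\equiv0$ and
$\tau_{N+1}\tau_{N-1}\equiv0$, the last condition in (\ref{seed}) forces
$\alpha+N=0$. \qed

\begin{rem}\label{rem:ex}\rm
Take $m=2$, $c_1=0$ and the seed $(0,x,1)$. Then $a_0,\dots,a_8$ are
$x,\,1,\,0,\,0,\,x^2,\,3x,\,3,\,0,\,x^3$, and
\[
\tau_1=x,\qquad
\tau_2=\begin{vmatrix}x&0\\1&x^2\end{vmatrix}=x^3,\qquad
\tau_3=\begin{vmatrix}x&0&3\\1&x^2&0\\0&3x&x^3\end{vmatrix}=x^6+9x.
\]
The Toda equation
$\tau_N''\tau_N-(\tau_N')^2=\tau_{N+1}\tau_{N-1}-\varphi\psi\tau_N^2$, on
which \cite{JKM,KMO} rest, fails here at $N=1$.
\end{rem}

\subsection{Isomonodromic Problem}
We supplement (\ref{xsys}) by the equations
\begin{equation}\label{tsys}
2\frac{\partial S}{\partial t}=-W(\psi,\Phi),\qquad
2\frac{\partial\Phi}{\partial t}=-L\Phi.
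\end{equation}
Put $Y=(S,\Phi,\Phi',\dots,\Phi^{(k-1)})^{\rm T}$. Differentiate the
second equation of (\ref{tsys}) up to $k-1$ times in $x$, and eliminate
the derivatives of $\Phi$ of order at least $k$ by (\ref{xsys}). We
obtain a pair
\begin{equation}\label{lax}
\frac{\partial Y}{\partial x}=BY,\qquad \frac{\partial Y}{\partial t}=CY
\end{equation}
of $2m\times2m$ systems whose coefficients are polynomials in $t$.

\begin{thm}\label{thm:lax}
\begin{enumerate}
\item For arbitrary functions $V,\varphi,\psi$, the pair (\ref{lax}) is
compatible if and only if $L\varphi=L\psi=0$ and $f[V]-\varphi\psi$ is
constant. Up to a translation of $x$, it is therefore an isomonodromic
problem for the hierarchy (\ref{hier}).
\item For a seed with parameter $\alpha$ there is exactly one normalized
solution $(S,\Phi)$ such that $t^{-\alpha}(S,\Phi)$ solves
(\ref{tsys}). Its coefficients are
\begin{equation}\label{explicit}
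s_{j+1}=\frac{W(\psi,P\varphi_j)}{2(j+1)},\qquad
\varphi_{j+1}=P\varphi_j+\varphi s_{j+1}.
\end{equation}
The corresponding formal solution $Y=(Y_1,\dots,Y_{2m})^{\rm T}$ of
(\ref{lax}) at $t=\infty$ generates the entries of (\ref{tau}):
\[
F_r=Y_{r+2}/Y_1,\qquad 0\le r<k.
\]
\end{enumerate}
\end{thm}
\pf Let $(S,\Phi)$ solve (\ref{xsys}) for all $t$, and put
\[
\hat S=2S_t+W(\psi,\Phi),\qquad \hat\Phi=2\Phi_t+L\Phi.
\]
Compatibility means that $(\hat S,\hat\Phi)$ always solves (\ref{xsys})
again. From $S'=\psi\Phi$ we get
$L(\varphi S)=(L\varphi)S+2(\varphi\psi)'\Phi+\varphi W(\psi,\Phi)$.
Together with (\ref{comm}) and $(P-t)\Phi_t+\varphi S_t=\Phi$, this gives
\begin{align*}
\hat S'-\psi\hat\Phi&=-(L\psi)\Phi,\\
(P-t)\hat\Phi+\varphi\hat S&=2(f-\varphi\psi)'\Phi-(L\varphi)S.
\end{align*}
The values of $S$ and $\Phi$ at a point are arbitrary, so the first
assertion follows.

Now take a seed and any normalized solution $(S,\Phi)$. Every solution
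of (\ref{xsys}) in Laurent series in $t^{-1}$ has the form
$\kappa(t)(S,\Phi)$ with $\kappa$ independent of $x$. Indeed, let $t^d$
be the highest power occurring in such a solution. By (\ref{xsys}) it
occurs only in the first component, and with a constant coefficient. We
subtract a multiple of $t^d(S,\Phi)$ and repeat.

It follows that the pair $(\hat S,\hat\Phi)$ formed from
$t^{-\alpha}(S,\Phi)$ equals $\kappa(t)t^{-\alpha}(S,\Phi)$. Since
$W(\psi,\varphi)=2\alpha$, we have $\kappa=O(t^{-2})$. Multiply
$(S,\Phi)$ by $\exp(-\frac12\int\kappa\,dt)=1+O(t^{-1})$. Then
$t^{-\alpha}(S,\Phi)$ solves (\ref{tsys}), that is,
\begin{equation}\label{tcoef}
W(\psi,\varphi_j)=2(\alpha+j)s_j,\qquad
L\varphi_j=2(\alpha+j)\varphi_{j-1},\qquad \varphi_{-1}=0.
\end{equation}
Applying $W(\psi,\cdot)$ to the last equation of (\ref{xcoef}) now gives
(\ref{explicit}), and hence uniqueness. The formula for $F_r$ is
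Proposition \ref{prop:wr}. \qed

\begin{rem}\rm
For $m=1$, multiplying $Y$ by $\exp(t^3/12-xt/2)$ turns (\ref{lax}) into
the Jimbo--Miwa pair as written in \cite{JKM}. For $m\ge2$ the matrix $C$
is linear in $t$, and its leading coefficient is strictly lower
triangular. The entries $b_n$ are generated in the same way by the seed
$(V,\psi,\varphi)$.
\end{rem}

\section{Solutions of the Flaschka--Newell Problem and a Second
Determinant Formula}
From now on $\varphi\not\equiv0$, $u=\varphi'/\varphi$, and
$s_j,\varphi_j$ are given by (\ref{explicit}). Put
$\cA=\sum_{j=0}^mA_jz^j$. In scalar form, with $z=\lambda^2$, the
Flaschka--Newell problem for the hierarchy \cite{FN,MM} is
\begin{equation}\label{FN}
Ly=zy,\qquad 2z\frac{\partial y}{\partial z}=\cA y'-\tfrac12\cA'y.
\end{equation}
For fixed $x$ it gives the system
\begin{equation}\label{FNmat}
2z\frac{\partial}{\partial z}\binom{y}{y'}=
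\begin{pmatrix}-\frac12\cA'&\cA\\ (V+z)\cA-\frac12\cA''&\frac12\cA'\end{pmatrix}
\binom{y}{y'}.
\end{equation}
A Borel transform of $\Phi$ solves this problem.

\begin{prop}\label{prop:E}
Wherever the seed is holomorphic, the series
\begin{equation}\label{E}
E(x,z)=\sum_{j\ge0}E_jz^j,\qquad
E_j=\frac{\varphi_j}{2^j\,\Gamma(\alpha+j+1)},
\end{equation}
is entire in $z$, and $y=z^{\alpha/2}E$ solves (\ref{FN}).
\end{prop}
\pf By (\ref{tcoef}), $LE_j=E_{j-1}$, so $LE=zE$. For any $g$ we have
$fg'-\frac12f'g=\varphi W(\psi,g)-\alpha g$. Hence
\[
\cA E'-\tfrac12\cA'E=zPE+\varphi W(\psi,E)-\alpha E.
\]
By (\ref{xcoef}) and (\ref{tcoef}), the coefficient of $z^j$ on the right
is
\[
\frac{2(\alpha+j)(P\varphi_{j-1}+\varphi s_j)-\alpha\varphi_j}
{2^j\,\Gamma(\alpha+j+1)}=(\alpha+2j)E_j.
\]
Thus $y$ is a formal solution. The only finite singular point of
(\ref{FNmat}) is the Fuchsian point $z=0$. So $E$ and $E'$ converge for
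all $z$, and by $LE=zE$ they do so locally uniformly in $x$. \qed

The next theorem belongs to the circle of Pad\'e constructions in
\cite{Ma,IMT}. It identifies each $\tau_N$, of either parity, and its
entries require no derivatives of $u$ beyond $u^{(2m-1)}$. We set
$A_j=\tilde A_j=G_j=0$ for $j>m$, and write $(a)_j=a(a+1)\cdots(a+j-1)$.

\begin{thm}\label{thm:hankel}
Let $u$ solve $\Pm[\alpha]$ with $\alpha\notin\{-1,-2,\dots\}$. Define
$h_0,h_1,\dots$ by
\begin{equation}\label{hrec}
2(n+1+\alpha)h_n=\tilde A_n-2\sum_{j=1}^nG_jh_{n-j}
-\sum_{i+j+l=n-1}A_jh_ih_l,
\end{equation}
and put
\[
D_{2n}=\det(h_{i+j})_{0\le i,j<n},\qquad
D_{2n+1}=(-1)^n\det(h_{i+j+1})_{0\le i,j<n},
\]
with $D_0=D_1=1$. Then $\sum_{n\ge0}h_nz^{n+1}=E'/E-u$, and for $N\ge0$
\begin{equation}\label{tauD}
\tau_N=\varphi^ND_N\prod_{j=0}^{N-1}2^j(\alpha+1)_j .
\end{equation}
In particular $u+(\log D_{N+1}/D_N)'$ solves $\Pm[\alpha+N]$.
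\end{thm}
\pf Put $H=E'/E-u$ and $\cG=\sum_j G_jz^j$. Since
$E_0=\varphi/\Gamma(\alpha+1)$, we have $H=O(z)$. Equations (\ref{FN})
become
\[
H'=z-2uH-H^2,\qquad 2z\,\partial_z\log E+\alpha=\cA H+\cG.
\]
Differentiate the second in $x$ and substitute the first. Since
$G_0=\alpha$, (\ref{miura}) gives $z\cA+\cG'=z\tilde{\cA}$. We obtain the
Riccati equation
\[
2z\frac{\partial H}{\partial z}=z\tilde{\cA}-2\cG H-\cA H^2,
\]
whose coefficient of $z^{n+1}$ is (\ref{hrec}). So $H=\sum h_nz^{n+1}$.

Let $\mathcal E=\Gamma(\alpha+1)E=\varphi+O(z)$. By Proposition
\ref{prop:wr}, $\tau_N$ is $\prod_{j<N}2^j(\alpha+1)_j$ times the
Wronskian of the first $N$ Taylor coefficients of $\mathcal E$. In this
Wronskian we may replace $\partial^{2i}$ and $\partial^{2i+1}$ by the
monic operators $L^i$ and $TL^i$. Its rows then consist of the Taylor
coefficients of
$\mathcal E,\ H\mathcal E,\ z\mathcal E,\ zH\mathcal E,\dots$. Removing
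the common factor $\mathcal E$ is a triangular column operation, which
extracts $\varphi^N$.

Now move the rows $1,z,z^2,\dots$ to the top. For $N=2n$ this gives the
sign $(-1)^{n(n-1)/2}$ and leaves the block $(h_{n-1-i+j})_{0\le i,j<n}$.
For $N=2n+1$ it gives $(-1)^{n(n+1)/2}$ and leaves
$(h_{n-i+j})_{0\le i,j<n}$. Reversing the rows of the block gives a
further sign $(-1)^{n(n-1)/2}$, and (\ref{tauD}) follows. No $\tau_N$
with $N>0$ vanishes identically, by the last step in the proof of
Theorem \ref{thm:det}. \qed

By (\ref{miura}), $-u$ solves $\Pm[-\alpha-1]$. Applying the theorem to
$-u$ gives the iterates in the opposite direction. For the rest of the
paper we put
\begin{equation}\label{xi}
\xi(\lambda)=x\lambda+\sum_{l=1}^m\frac{c_l\lambda^{2l+1}}{2l+1}.
\end{equation}

\begin{rem}\rm
The seed $(0,1,x)$ has $u=0$, $\alpha=-\frac12$, and $E$ proportional to
$\cosh\xi$. Hence $H=\lambda\tanh\xi$. The generalized
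Yablonskii--Vorob'ev polynomials themselves, rather than their squares
as in \cite{BBB}, are therefore Hankel determinants of the Taylor
coefficients of $\tanh\xi$. (The hyperbolic tangent also occurs in the
parametrization of the Adler--Moser polynomials in \cite{dC}.) For $m=2$
and $c_1=0$ we get $h_0=x$, $h_1=-x^3/3$, $h_2=(2x^5+3)/15$ and
$\tau_4=45(h_0h_2-h_1^2)=x^6+9x$. This is the polynomial of Remark
\ref{rem:ex}, whose seed is one step further along the same sequence.
\end{rem}

\section{Summation and Growth of the Generating Functions}
Fix a point $x$ at which the seed is holomorphic. We first recall the
behaviour of (\ref{FNmat}) at $\lambda=z^{1/2}=\infty$ \cite{FN,MM}. There
are formal solutions
\begin{equation}\label{ypm}
y_\pm=\lambda^{-1/2}e^{\pm\xi}\bigl(1+O(\lambda^{-1})\bigr),\qquad
y_\pm'=\pm\lambda y_\pm\bigl(1+O(\lambda^{-2})\bigr).
\end{equation}
To check this in our normalization, let $\chi=\lambda+O(\lambda^{-1})$
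solve $\chi'+\chi^2=V+\lambda^2$, and let $\cR=\sum R_lz^{-l}$. The
Gel'fand--Dikii identity \cite{GD} is $\cR\chi-\frac12\cR'=\lambda$, and
$\cA=\xi_\lambda\cR+O(z^{-1})$. Thus $y'/y=\chi$ in (\ref{FN}) gives
$\lambda y_\lambda/y=\lambda\xi_\lambda-\frac12+O(\lambda^{-1})$.

The system for $(y,y'/\lambda)$ has Poincar\'e rank $q$. Its leading
matrix is constant, with eigenvalues $\pm1$. So every sector of opening
less than $\pi/q$ carries a fundamental system with the asymptotics
(\ref{ypm}), locally uniformly in $x$ \cite{HS,Wa}. For each fixed
$r\geq 0$ and large $\lambda$ it follows that, for some $K$,
\begin{equation}\label{crude}
|\partial_x^rE|\le K|\lambda|^Ke^{|\re\xi|}
\end{equation}
in all directions. It also follows that for $0\le\ell<q$
\begin{equation}\label{fine}
\partial_x^rE=\gamma_\ell\lambda^{r-\alpha-1/2}e^{\xi}
\bigl(1+O(\lambda^{-1})\bigr)+O(1),\qquad
\Bigl|\arg\lambda-\frac{2\pi\ell}q\Bigr|\le\frac{\pi}{3q}.
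\end{equation}
The numbers $\gamma_\ell$ are connection coefficients of (\ref{FNmat})
between $0$ and $\infty$. They do not depend on $x$, because
(\ref{ypm}) shows that
$\partial_x(\lambda^{\alpha+1/2}e^{-\xi}E)\to0$ in the sector of
(\ref{fine}).

The generating functions have the following sums in closed form.

\begin{prop}\label{prop:sum}
Let $\re\alpha>0$, and let $\vartheta$ be an odd multiple of $\pi/q$. Let
$\mathcal C$ be a path from $0$ to $\infty$ that eventually follows the
branch of the curve $\re\xi(z^{1/2})=0$ on which $\arg z\to\vartheta$.
Then, as $t\to\infty$ in closed subsectors of
$|\arg t+\vartheta|<\pi/2$,
\[
\frac{\int_{\mathcal C}z^{\alpha}\,(\partial_x^rE)\,e^{-tz/2}\,dz}
{\int_{\mathcal C}z^{\alpha-1}\,W(\psi,E)\,e^{-tz/2}\,dz}\sim F_r(x,t).
\]
\end{prop}
\pf By (\ref{crude}), $E$ and its $x$-derivatives grow at most
polynomially on $\mathcal C$. By Cauchy's theorem we may take
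$\mathcal C$ straight near $0$ and inside an arbitrarily narrow sector
about $\arg z=\vartheta$. Watson's lemma then applies. By (\ref{E}) and
(\ref{tcoef}), the two integrals are asymptotic to
$2^{\alpha+1}t^{-\alpha}\Phi^{(r)}$ and $2^{\alpha+1}t^{-\alpha}S$. \qed

\begin{rem}\rm
For the seed $(0,x,1)$ we have $\alpha=\frac12$, and $E$ is proportional
to $\lambda^{-1}\sinh\xi$. The proposition gives
\[
\partial_x\log\int\exp\bigl(\xi(\lambda)-t\lambda^2/2\bigr)\,d\lambda
\sim F_0,
\]
with the integral taken over the preimage of $\mathcal C$. For $m=1$ this
is equivalent to the Airy formula of \cite{IKN}.
\end{rem}

We turn to the size of the entries. Put $\omega=e^{2\pi\ii/q}$. For large
$j$, let $\lambda_\ell=\lambda_\ell(j)$ be the root of
$\lambda\xi_\lambda(\lambda)=2j$ with
\[
\lambda_\ell=(2j)^{1/q}\omega^\ell\bigl(1+O(j^{-2/q})\bigr),\qquad
\arg\lambda_\ell\to2\pi\ell/q.
\]
Define
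\[
M_\ell(j)=\frac{2^j\,\Gamma(j+\alpha+1)}{\sqrt{\pi qj}}\,
\lambda_\ell^{-2j-\alpha-1/2}e^{\xi(\lambda_\ell)},\qquad
\mu_j=\sum_{\ell=0}^{q-1}|\gamma_\ell M_\ell(j)|.
\]

\begin{thm}\label{thm:growth}
If $\tau_N\equiv0$ for some $N>0$, then $\alpha$ is a negative integer
and all $F_r$ are rational in $t$. Otherwise the $\gamma_\ell$ are not all
zero, and for $0\le r<k$, as $j\to\infty$,
\begin{equation}\label{asym}
a_{r+kj}=\sum_{\ell=0}^{q-1}\gamma_\ell\lambda_\ell^{\,r}M_\ell(j)
+O\bigl(j^{(r-1)/q}\mu_j\bigr).
\end{equation}
In this case $F_0$ diverges and
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\bigl(|a_n|^q/n!\bigr)^{1/n}=2/k.
\end{equation}
\end{thm}

The proof uses an estimate of the kind introduced by Bender \cite{Be}.

\begin{lem}\label{lem:conv}
Let $\nu_j>0$ and $\nu_{j+1}/\nu_j\sim(2j)^\sigma$ with $\sigma>0$. Then
$\sum_{i=1}^{j-1}\nu_i\nu_{j-i}=O(\nu_{j-1})$.
\end{lem}
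\pf By symmetry it suffices to sum over $i\le j/2$. Term $i+1$ divided by
term $i$ is $(\nu_{i+1}/\nu_i)/(\nu_{j-i}/\nu_{j-i-1})$. For large $j$
this is at most $2^{-\sigma}$ when $i\le j/4$, and at most $1+o(1)$ when
$i\le j/2$. The terms with $i\le j/4$ thus decrease geometrically from
$\nu_1\nu_{j-1}$, and the others are exponentially smaller than
$\nu_{j-1}$. \qed

\noindent\textbf{Proof of Theorem \ref{thm:growth}.}
\emph{The terminating case.} Let $\tau_p\not\equiv0$ and
$\tau_{p+1}\equiv0$ with $p\geq1$. Theorem \ref{thm:det} gives
$\alpha=-p$. By Proposition \ref{prop:wr},
$\varphi_0,\dots,\varphi_{p-1}$ are linearly independent and
$\varphi_p=\sum_{j<p}\kappa_j\varphi_j$ with constant $\kappa_j$. By
(\ref{tcoef}), $L\varphi_p=0$, which gives $\kappa_j=0$ for $j\ge1$. Also
$W(\psi,\varphi_p)=0$, which gives $\kappa_0=0$. So $\varphi_p=0$, the
recursion (\ref{explicit}) terminates, and $F_r=\Phi^{(r)}/S$ is
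rational.

From now on assume that no $\tau_N$ with $N>0$ vanishes identically. Then
no $\varphi_j$ does, so $E\not\equiv0$. Suppose that all $\gamma_\ell$
vanish. Since $E$ is even in $\lambda$ and $q$ is odd, $E$ is then
recessive in each of the $2q$ open sectors where $\re\lambda^q\ne0$. But
in a narrow sector about a ray $\re\lambda^q=0$, the solutions $y_+$ and
$y_-$ dominate on opposite sides. No nonzero solution is recessive on
both sides, which is a contradiction.

\emph{Asymptotics of $\varphi_j$.} Write $E_j^{(r)}$ as a Cauchy integral
over $|z|=(2j)^{2/q}$. Since $q$ is odd, the directions
$\arg z=4\pi\ell/q$ are all the multiples of $2\pi/q$ modulo $2\pi$.
Replace the arc of half-width $\pi/(2q)$ about the $\ell$-th direction by
the arc
\[
z=\lambda_\ell^2e^{2\ii\theta},\qquad |\theta|\le\pi/(4q),
\]
joined to the circle by short segments. Off these $q$ arcs we have
$|\re\xi|\le(2j/q)(\cos\frac\pi4+o(1))$. On the whole contour
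$|z|^{-j}=(2j)^{-2j/q}e^{o(j)}$, while for every $\ell$
\[
|\lambda_\ell^{-2j}e^{\xi(\lambda_\ell)}|=(2j)^{-2j/q}e^{2j/q+o(j)}.
\]
By (\ref{crude}), the part of the integral off the arcs is exponentially
small compared with each of these quantities. So is the contribution of
the term $O(1)$ in (\ref{fine}). The $\ell$-th arc contributes
\[
\frac{\gamma_\ell}{\pi}\,\lambda_\ell^{r-2j-\alpha-1/2}e^{\xi(\lambda_\ell)}
\int e^{g(\theta)}\bigl(1+O(\theta)+O(j^{-1/q})\bigr)\,d\theta,
\]
where
$g(\theta)=\xi(\lambda_\ell e^{\ii\theta})-\xi(\lambda_\ell)-2\ii j\theta$.
Here $g(0)=g_\theta(0)=0$ and
$g_{\theta\theta}=-2qj(e^{\ii q\theta}+O(j^{-2/q}))$. In particular
$\re g\le-cj\theta^2$ on the arc for some $c>0$. By Laplace's method the
integral is $\sqrt{\pi/(qj)}\,(1+O(j^{-1/q}))$. Hence, for each fixed
$r\geq0$,
\begin{equation}\label{phiasym}
\varphi_j^{(r)}=\sum_\ell\gamma_\ell\lambda_\ell^{\,r}M_\ell(j)
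+O\bigl(j^{(r-1)/q}\mu_j\bigr).
\end{equation}

\emph{Division by $S$.} The derivative of
$\xi(\lambda_\ell)-2j\log\lambda_\ell$ with respect to $j$ is
$-2\log\lambda_\ell$. Therefore
\begin{equation}\label{ratio}
M_\ell(j+1)/M_\ell(j)\sim(2j)^{k/q}\omega^{-2\ell},\qquad
\mu_{j+1}/\mu_j\sim(2j)^{k/q}.
\end{equation}
Give $\mu_j$ arbitrary positive values for small $j$, and put
$\nu_j=j^{1/q-1}\mu_j$. Lemma \ref{lem:conv} applies to both sequences.
By (\ref{tcoef}) and (\ref{phiasym}), $s_j=O(\nu_j)$. The coefficients of
$1/S=\sum\bar s_jt^{-j}$ satisfy
$\bar s_j=-s_j-\sum_{i=1}^{j-1}s_i\bar s_{j-i}$. Since
$\sum_{i=1}^{j-1}\nu_i\nu_{j-i}=o(\nu_j)$, induction gives
$\bar s_j=O(\nu_j)$. Now $F_r=\Phi^{(r)}/S$ yields
\[
a_{r+kj}-\varphi_j^{(r)}
=\bar s_j\varphi^{(r)}+\sum_{i=1}^{j-1}\bar s_i\varphi_{j-i}^{(r)}
=O(\nu_j)+O(j^{r/q}\mu_{j-1})=O\bigl(j^{(r-k)/q}\mu_j\bigr).
\]
As $k\ge1$, this proves (\ref{asym}).

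\emph{Absence of cancellation.} For $0\le i<q$, (\ref{asym}) and
(\ref{ratio}) give
\[
(2j)^{-ik/q}a_{k(j+i)}
=\sum_\ell\omega^{-2i\ell}\gamma_\ell M_\ell(j)+o(\mu_j).
\]
The matrix $(\omega^{-2i\ell})$ is invertible because $q$ is odd. So
$\max_{0\le i<q}|a_{k(j+i)}|/\mu_{j+i}$ is bounded away from $0$ for
large $j$. By (\ref{ratio}) and Stirling's formula,
\[
\mu_j^{\,q}=(2^jj!)^ke^{o(j)}=(2/k)^n\,n!\,e^{o(n)},\qquad n=r+kj.
\]
Together with (\ref{asym}), this proves (\ref{limsup}) and the divergence
of $F_0$. \qed

\begin{rem}\rm
For $m=1$ the terminating case is that of Airy solutions, since
$f[V]=0$ means $V=2x$. In every other case, expanding $\lambda_\ell$ in
(\ref{asym}) shows that the entries of Theorem \ref{thm:JKM} satisfy
\begin{multline*}
a_n(x)=2^{-\alpha}\sqrt{\tfrac23}\,\Bigl(\frac{2n}{e}\Bigr)^{n/3}
(2n)^{(4\alpha-1)/6}\\
\times\sum_{\ell=0}^2\gamma_\ell\,e^{-2\pi\ii\ell(2n+\alpha+1/2)/3}
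\exp\bigl(x\,\omega^\ell(2n)^{1/3}\bigr)\bigl(1+O(n^{-1/3})\bigr).
\end{multline*}
For the rational seed $(0,x,1)$ of \cite{IKN}, all three $\gamma_\ell$
equal $1/\sqrt\pi$.
\end{rem}

\end{document}
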